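# Efficient simulation of many-body localized chains at all energies

Claude

*Autonomous unpublished manuscript*

We give a deterministic classical algorithm for the equilibrium states of spin chains with a logarithmic light cone. For any Lipschitz function $\varphi$, it computes $\operatorname{tr}e^{-\varphi(H)}$ to small relative error and outputs a matrix product operator that is close in trace norm to the normalized state $e^{-\varphi(H)}/\operatorname{tr}e^{-\varphi(H)}$. The running time is polynomial in the system size, the Lipschitz constant, and the inverse error. We thereby obtain, in polynomial time, the microcanonical ensemble of inverse polynomial bandwidth at every energy, the Gibbs state at inverse polynomial temperature, and the ground-state energy to inverse polynomial precision. The localization length is an arbitrary constant, and no gap, level statistics, or local integrals of motion are assumed. The main step is a renormalization procedure for chains of almost commuting terms, which stores the entropy of the discarded degrees of freedom as a local term in the Hamiltonian.

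Matrix product states (MPS) and operators (MPO) underlie the most successful classical methods for one-dimensional (1D) quantum systems [26]. Their rigorous guarantees weaken as the energy resolution improves. Ground states of gapped chains can be computed in polynomial time [6, 21], but without a gap it is QMA-hard to find the ground-state energy to inverse polynomial precision [3]. Gibbs states of $n$ spins at inverse temperature $\beta$ have efficient MPO approximations when $\beta$ is moderate [20]; a recent algorithm reaches error $\delta$ in time $e^{O(\beta)}\operatorname{poly}(n/\delta)$ [19]. In the bulk of the spectrum, polynomial bond dimension is known to allow an energy variance of order $1/\log n$ [24].

One expects more in many-body localized (MBL) systems [1]. A basic signature of MBL is the logarithmic light cone [18]. Let $H=\sum_{k=1}^{n-1}H_k$, where $\|H_k\|\le1$ acts on spins $k,k+1$ of constant dimension $q$, and let $O(t)=e^{iHt}Oe^{-iHt}$. We assume only that

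$$\|[H_k(t),H_j]\|\le C(1+|t|)^\alpha e^{-|j-k|/\xi}\tag{1}$$

for some constants $C,\alpha,\xi$. Light cones of this kind, or the stronger assumption of local integrals of motion, allow the dynamics to be simulated up to polynomial times [9, 11, 16, 18]. MPS approximations of eigenstates are known to exist under a zero-velocity bound with additional spectral assumptions [13].

Huang [16] used (1) to construct, in time $\operatorname{poly}(n/\epsilon\delta)$, an MPO that approximates the energy filter $Q=e^{-(H-E)^2/2\epsilon^2}$ to error $\delta$ in operator norm. The microcanonical state, however, is $Q/\operatorname{tr}Q$, and the resulting bound on its trace-norm error is of order $q^n\delta/\operatorname{tr}Q$. The ratio $\operatorname{tr}Q/q^n$ is exponentially small at every energy density other than that of infinite temperature. At these energies the guarantee requires exponential time. It also does not tell us whether the window contains any eigenvalue.

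We remove these restrictions. Write $Z(K)=\operatorname{tr}e^{-K}$ and $\rho(K)=e^{-K}/Z(K)$. An MPO is *locally purified* if it is obtained from a normalized MPS by tracing out ancillas attached to the sites. Input numbers and functions are assumed to be efficiently computable to any precision.

**Theorem 1.** Suppose (1) holds. Let $\varphi:[-n,n]\to\mathbf R$ have Lipschitz constant $\beta\ge1$, and let $0<\delta<1$. A deterministic classical algorithm outputs, in time $\operatorname{poly}(n\beta/\delta)$, a number $\tilde Z$ and a locally purified MPO $\tilde\rho$ such that

$$|\ln\tilde Z-\ln Z(\varphi(H))|\le\delta,\qquad\|\tilde\rho-\rho(\varphi(H))\|_1\le\delta .$$

Taking $\varphi(x)=(x-E)^2/2\epsilon^2$ gives $Q/\operatorname{tr}Q$ at any energy. Taking $\varphi(x)=\beta x$ gives Gibbs states at a cost polynomial in $\beta$. To our knowledge, even the ground-state energy was not known to be computable in polynomial time under (1). The degree of the polynomial depends on $q,\alpha,\xi$ and is large, so we make no claim of practicality.

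Theorem 1 follows from a result on almost commuting Hamiltonians.

**Theorem 2.** Let $\nu$ be an integer larger than an absolute constant, and let $g$ be an integer with $100\le g\le\nu$. Let $K=\sum_jk_j$ be a nearest-neighbor Hamiltonian on a chain of at most $\nu$ sites, each of dimension at most $d=\nu^g$. Suppose

$$\sum_j\|k_j\|\le\nu,\qquad\|[k_j,k_{j+1}]\|\le\kappa:=\nu^{-100}.$$

Then $\ln Z(K)$ and a locally purified MPO for $\rho(K)$ can be computed deterministically to error $1/\nu$ (in trace norm for the latter) in time $\nu^{O(g^6)}$.

The ground-state energy of an exactly commuting chain can be computed efficiently [2]. Almost commuting two-local Hamiltonians can be rounded to commuting ones on qubits [12], and nonconstructively for projectors in fixed dimension [4]. In Theorem 2 the dimension grows, and $\kappa$ may be much larger than $1/d$. This is what allows arbitrary $\xi$. We do not round $K$ to a commuting Hamiltonian.

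*Algorithm.*—There are three stages. First, we average the energy of blocks of $O(\log(n\beta/\delta))$ spins over time, as in the construction of integrals of motion in [10]. This rewrites $H$ as a chain of almost commuting terms. Second, we attach classical counters that record the energy to the left of each block, which makes $\varphi(H)$ local. Third, we solve the resulting chain by a sweep in the spirit of [26, 27]. We describe the sweep here and the first two stages at the end of the proof.

Label the sites $0,1,\ldots$, with $k_j$ acting on $j,j+1$. Site $0$ holds everything processed so far. In the setting of Theorem 2, fix

$$\begin{gathered}r=g^3,\quad\ell=6r+1,\quad b=6gr+2,\quad b'=12g^2r+2,\quad D=d^{20r},\quad N=\nu^{7g^5},\quad\eta=N^{-8},\\ \theta=\nu^{-5},\quad\Lambda=\nu^8,\quad\tau=\theta/\Lambda^2,\quad T=\nu^{32},\quad P=\nu^{39},\quad z=\nu^{-50}.\end{gathered}\tag{2}$$

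Let $L$ consist of sites $0,\ldots,\ell$, and let $R$ be the rest. Introduce an ancilla $A$ of the same dimension as $L$, and set

$$\Phi=|\Omega\rangle\langle\Omega|\otimes1_R,\qquad|\Omega\rangle=\sum_a|a\rangle_L|a\rangle_A,\qquad\operatorname{tr}_A\Phi=1 .$$

Let $u_j=e^{i\tau k_j}$ and $U=U_oU_e$, where $U_o$ and $U_e$ are the products of the odd and even gates. Let $U_c$ be the same operator for the chain truncated after site $\ell+c$. With the probability distribution $\mu_p\propto e^{-|p|/T}$ on $\mathbf Z$, define

$$F_c=\sum_{|p|\le P}\mu_pU_c^p\,\Phi\,U_c^{-p}.\tag{3}$$

One step of the sweep is as follows.

(i) Let $\mathcal S$ be spanned by the $D$ leading eigenvectors of $\operatorname{tr}_R(F_b+F_{b'})$, or by all of them if there are fewer. The trace is over the first $b'$ sites of $R$. Let $\Pi$ project onto $\mathcal S$, and put $F=\Pi F_{b'}\Pi$.

(ii) Among operators $W$ on $\mathcal S$ and the first $b$ sites of $R$, minimize $\|\operatorname{tr}_AW\|$ to accuracy $\theta$, subject to $W\ge\eta$ and $W\otimes1\ge F$. This is a semidefinite program.

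(iii) Replace $K$ by $K'=\Pi K\Pi-\ln W$. Merge $\mathcal S$ and the first $b$ sites of $R$ into the new site $0$.

We repeat until at most $\ell+b'+1$ sites remain, and then diagonalize exactly. The term $-\ln W$ accounts for the number of states that each retained state stands for. Exponentially large multiplicities thus accumulate additively in the Hamiltonian, and no exponentially small signal ever has to be resolved.

*Proof.*—We say that $K'$ *represents* $K$ with error $\varepsilon$ if $|\ln Z(K')-\ln Z(K)|\le\varepsilon$ and a specified channel maps $\rho(K')$ to within trace norm $\varepsilon$ of $\rho(K)$. Errors add under composition.

Let $S$ be the von Neumann entropy and $S(\sigma\|W)=\operatorname{tr}\sigma(\ln\sigma-\ln W)$. The relative entropy does not increase when a channel is applied to both arguments, or when $W$ increases in the operator order. For states it satisfies Pinsker's inequality $\|\sigma-\rho\|_1^2\le2S(\sigma\|\rho)$ [25]. We also use

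$$\operatorname{tr}\sigma K-S(\sigma)=-\ln Z(K)+S(\sigma\|\rho(K)).\tag{4}$$

In Lemmas 1 and 2, $\theta$ is any sufficiently small positive number and $\Lambda\ge1$ is arbitrary.

**Lemma 1.** If $|\operatorname{tr}\sigma(K'-K)|\le\theta$ for both $\sigma=\rho(K)$ and $\sigma=\rho(K')$, then $K'$ represents $K$ with error $2\sqrt\theta$ through the identity channel.

Indeed, (4) gives $S(\rho(K')\|\rho(K))=\operatorname{tr}\rho(K')(K-K')+\ln Z(K)-\ln Z(K')$, and the same with $K,K'$ exchanged. Both relative entropies are nonnegative, so $|\ln Z(K')-\ln Z(K)|\le\theta$. Their sum is at most $2\theta$, and Pinsker's inequality applies. ∎

**Lemma 2.** Let $\|K\|\le\Lambda$. Adjoin an ancilla $A$, and let $\Pi$ project onto a subspace of the joint system. Let $W$ be positive definite on this subspace, and let $0\le F\le W$. Suppose

$$\operatorname{tr}_AW\le1+\theta,\qquad\|\operatorname{tr}_AF-1\|\le\theta/\Lambda,\qquad\|\operatorname{tr}_A(F^{1/2}KF^{1/2})-K\|\le\theta.\tag{5}$$

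Then $K'=\Pi K\Pi-\ln W$ represents $K$ with error $O(\sqrt\theta)$ through the channel $\operatorname{tr}_A$.

To prove this, let $\rho=\rho(K)$. Every state $\sigma$ on the subspace satisfies

$$\operatorname{tr}\sigma K'-S(\sigma)=\operatorname{tr}\sigma K+S(\sigma\|W).$$

Tracing out $A$ gives $S(\sigma\|W)\ge-S(\operatorname{tr}_A\sigma)-\theta$. Taking $\sigma=\rho(K')$ and using (4), we obtain

$$-\ln Z(K')\ge-\ln Z(K)+S(\operatorname{tr}_A\rho(K')\|\rho)-\theta.\tag{6}$$

Conversely, let $\Xi=\operatorname{tr}_AF$. The Petz map [23], $O\mapsto F^{1/2}(\Xi^{-1/2}O\,\Xi^{-1/2}\otimes1_A)F^{1/2}$, is a channel that sends $\Xi$ to $F$. Let $\sigma$ be the image of $\rho$. Then

$$S(\sigma\|W)\le S(\sigma\|F)\le S(\rho\|\Xi)\le-S(\rho)+O(\theta),$$

and $\operatorname{tr}\sigma K=\operatorname{tr}\rho K+O(\theta)$ by (5). Hence (4) gives $-\ln Z(K')\le-\ln Z(K)+O(\theta)$. Combining this with (6) and Pinsker's inequality proves the lemma. ∎

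We return to the parameters (2) and study the powers of $U$. Let $U_L$ and $U_R$ be defined like $U$, using only the gates inside $L$ and $R$, respectively. Put $Y_p=U^pU_R^{-p}$, and let $Y_{p,c}$ be the same operator for the chain truncated after site $\ell+c$. Since $U_R$ commutes with $\Phi$, we may replace $U_c^p$ by $Y_{p,c}$ in (3).

**Lemma 3.** Let $|p|\le P$. Whatever the dimension of site $0$,

(a) $Y_{p,c}$ is within $z^{r^2}$, in operator norm, of an operator of Schmidt rank at most $d^{19r+2}$ across $L|R$;

(b) $\|Y_p-Y_{p,c}\|\le2Pz^s$ whenever $s\ge1$ and $c\ge6s+2$.

In (a), the logarithm of the inverse error is quadratic in $r$, while that of the rank is linear. This gain comes from the many-cut argument of Arad, Kitaev, Landau, and Vazirani [5], which we apply in an interaction picture (cf. [22]). For $p\ge0$,

$$U^p=U_o^p\prod_{a=p-1}^{0}U_o^{-a}U_eU_o^a .$$

For even $j$, write $U_o^{-a}u_jU_o^a=u_jw$. The unitary $w$ acts on sites $j-1,\ldots,j+2$. It satisfies $\|w-1\|\le2a\tau^2\kappa$, because $\|[e^{iX},e^{iY}]\|\le\|[X,Y]\|$ for Hermitian $X,Y$. Moving all the $u_j$ to the left conjugates each $w$ by even gates and gives

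$$U^p=U_o^pU_e^p\,V.\tag{7}$$

Here $V$ is a product of gates, still denoted by $w$, one for each pair $(a,j)$. We regard each as acting on the six sites $j-2,\ldots,j+3$; it depends only on the terms within those sites. For $p<0$ the same argument applies with the parities exchanged. It also applies to $U_c$ and $U_R$. At most $3P$ gates of $V$ cross any bond, and their deviations $\|w-1\|$ sum to at most

$$\omega:=6P^2\tau^2\kappa=6\nu^{-64}\le z/3r .$$

For (a), it suffices to treat $U_c^p$. Mark the bonds $(6t,6t+1)$ for $t=1,\ldots,r$. No gate crosses two marked bonds. Write every gate that crosses a marked bond as $1+(w-1)$ and expand. Let $s_t$ count the factors $w-1$ at bond $t$. The terms with $\sum_ts_t\ge r^2$ have total norm at most $\sum_{s\ge r^2}(r\omega)^s\le z^{r^2}$, and we discard them.

Group the remaining terms by $(s_1,\ldots,s_r)$. There are at most $r^{2r}$ groups, and each has some $s_t<r$. At this bond, choose which gates contribute $w-1$, in at most $(3P)^r$ ways. Expand each such factor into at most $d^6$ product operators. The sum over the choices at all other bonds then factorizes across bond $t$. Moving the cut from this bond to $L|R$ multiplies the rank by at most $d^{12r}$, and the two outer layers in (7) multiply it by at most $d^2$. The total rank is at most $(3Pr^2)^rd^{18r+2}\le d^{19r+2}$.

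For (b), note that $U=u_\ell U_LU_R$ because $\ell$ is odd. Thus $Y_p$ is a product of $|p|$ factors $U_L^{\pm1}$ and $|p|$ factors $U_R^aOU_R^{-a}$, with $O=u_\ell^{\pm1}$ and $|a|\le P$. It suffices to show that truncation changes each of the latter by at most $2z^s$.

Apply (7) to $U_R^a$, and mark the bonds $(\ell+6t,\ell+6t+1)$ for $t=1,\ldots,s$. For a set $J$ of marked bonds, let $V_J$ be $V$ with all gates crossing $J$ deleted. Conjugation by $w$ is the identity plus a map of norm at most $2\|w-1\|$. The sum $\sum_J(-1)^{|J|}V_JOV_J^\dagger$ retains exactly the terms that contain such a map at every marked bond. Its norm is therefore at most $(e^{2\omega}-1)^s\le z^s$.

For nonempty $J$, the operator $V_JOV_J^\dagger$ depends only on the leftmost bond of $J$. All terms therefore cancel except those with $J=\emptyset$ and $J=\{s\}$. The second of these, even after conjugation by the outer layers, involves only sites up to $\ell+6s+2$. It is the same for the full and truncated chains, which proves (b). ∎

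*Proof of Theorem 2.*—We maintain three conditions during the sweep: site $0$ has dimension at most $Dd^b$, adjacent terms have commutator at most $\kappa$, and $\sum_j\|k_j\|\le\Lambda$. The parameters (2) give

$$\dim A=\|\Phi\|\le Dd^{b+\ell}\le N,\qquad\ln N\le\nu^6,\qquad\Lambda/\theta\le N .$$

We shall verify (5), with $O(\theta)$ in place of $\theta$, for the operators $F,W$ found in one step. We use $\|\operatorname{tr}_AO\|\le N\|O\|$ throughout.

We first compare $F$ with the ideal average

$$F_\infty=\sum_{p\in\mathbf Z}\mu_pU^p\Phi U^{-p},\qquad\operatorname{tr}_AF_\infty=1,\qquad\|F_\infty\|\le N,$$

which appears only in the analysis. Apply Lemma 3(b) with $s=2g^2r$, and apply it with $s=gr$ to the chain truncated after site $\ell+b'$. This gives

$$\|Y_p-Y_{p,b'}\|\le N^{-10},\qquad\|Y_{p,b'}-Y_{p,b}\|\le d^{-21r}.\tag{8}$$

Also $\sum_{|p|>P}\mu_p\le2e^{-P/T}\le N^{-10}$. Hence $\|F_\infty-F_{b'}\|\le\eta$.

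Collect the left Schmidt factors supplied by Lemma 3(a), for all $|p|\le P$ and $c=b,b'$, and apply them to $|\Omega\rangle$. The resulting vectors span a space of dimension at most $2(2P+1)d^{19r+2}\le D$. The leading eigenvectors capture at least as much weight as this space does. Taking the trace over $L$, $A$, and the first $b'$ sites of $R$, we find

$$\operatorname{tr}[(1-\Pi)(F_b+F_{b'})]\le2Nd^{b'}z^{2r^2}\le\eta^2/N.\tag{9}$$

The last inequality holds because $z^{2r^2}=\nu^{-100g^6}$, whereas $2N^{18}d^{b'}\le\nu^{14g^6}$.

If $0\le O\le2(F_b+F_{b'})$, then $\|O\|\le4N$ and $\|(1-\Pi)O^{1/2}\|^2\le2\eta^2/N$. Consequently,

$$\|O-\Pi O\Pi\|\le6\eta.\tag{10}$$

In particular, $\|F-F_\infty\|\le7\eta$, which gives the second condition in (5).

For the third condition, let $G=(F_\infty+\eta)^{1/2}$ and $G_1=UGU^\dagger$. Neighboring weights $\mu_p$ differ by a factor $e^{\pm1/T}$, so

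$$e^{-1/T}G^2\le G_1^2\le e^{1/T}G^2 .$$

It follows that $B:=G_1^{-1}(G_1^2-G^2)G^{-1}$ has norm $O(1/T)$. The formula $x=\frac2\pi\int_0^\infty\frac{x^2\,ds}{x^2+s^2}$ and the resolvent identity give

$$G_1G^{-1}-1=\frac2\pi\int_0^\infty\frac{G_1}{G_1^2+s^2}\,B\,\frac{s^2}{G^2+s^2}\,ds .$$

The last factor has norm at most $1$. The spectrum of $G_1$ lies in $[\sqrt\eta,\sqrt{2N}]$, so the first factor has norm at most $\min\{\eta^{-1/2},\,1/2s,\,\sqrt{2N}/s^2\}$. Therefore

$$\|G_1G^{-1}-1\|=O(\ln N/T)=O(\theta\tau).\tag{11}$$

The map $\mathcal T(O)=\operatorname{tr}_A(GOG)$ is completely positive, and its norm is the scalar $\mathcal T(1)=1+\eta\dim A\le2$. Since $U$ does not act on $A$, we have $\mathcal T(U)=\mathcal T(G_1G^{-1})U$. By (11),

$$\|\mathcal T(U)-\mathcal T(1)U\|=O(\theta\tau).$$

Substituting $U=1+i\tau K+O(\tau^2\Lambda^2)$ and dividing by $\tau$ gives $\|\mathcal T(K)-K\|=O(\theta)$.

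Positive operators satisfy $\|X^{1/2}-Y^{1/2}\|\le\|X-Y\|^{1/2}$ [8], so $\|F^{1/2}-G\|\le3\sqrt\eta$. Replacing $G$ by $F^{1/2}$ in $\mathcal T(K)$ thus costs $O(\Lambda N^{3/2}\sqrt\eta)=O(\theta)$. This proves the third condition.

For the first condition, we must show that the optimum in step (ii) is at most $1+O(\theta)$. The truncation error on $b$ sites need not be small compared with $1/N$, so we need an estimate that loses only powers of $D$. Define

$$\Theta=\sum_{|p|\le P}\mu_p(Y_{p,b'}-Y_{p,b})\,\Phi\,(Y_{p,b'}-Y_{p,b})^\dagger .$$

The operator Cauchy–Schwarz inequality and (8) give

$$F_{b'}\le(1+\theta)F_b+(1+\theta^{-1})\Theta,\qquad\Theta\le2(F_b+F_{b'}),\qquad\operatorname{tr}_A\Theta\le d^{-42r}.\tag{12}$$

For a state $\sigma$ of the first $b'$ sites of $R$, let $\Theta_\sigma=\operatorname{tr}_R(\sigma\Pi\Theta\Pi)+\eta\Pi$. This operator is positive definite on $\mathcal S$. By (10) and (12), $\operatorname{tr}_A\Theta_\sigma\le d^{-42r}+7N\eta$.

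As in the theory of optimal designs [17], let $X$ maximize the determinant over the compact convex set $\{\Theta_\sigma\}$. First-order optimality gives $\operatorname{tr}(X^{-1}\Theta_\sigma)\le D$ for every $\sigma$. Hence the positive operator $O=X^{-1/2}\Pi\Theta\Pi X^{-1/2}$ satisfies $\operatorname{tr}_{\mathcal S}O\le D$. Averaging over the Weyl operators on $\mathcal S$ shows that every positive $O$ obeys

$$O\le(\dim\mathcal S)\,1_{\mathcal S}\otimes\operatorname{tr}_{\mathcal S}O.\tag{13}$$

We conclude that $\Pi\Theta\Pi\le D^2X\otimes1$. By (12), the operator

$$W_0=(1+\theta)\Pi F_b\Pi+(1+\theta^{-1})D^2X$$

is feasible in step (ii). Using (10) once more,

$$\operatorname{tr}_AW_0\le(1+\theta)(1+6N\eta)+2\theta^{-1}(d^{-2r}+7D^2N\eta)=1+O(\theta).$$

Lemma 2 now shows that $K'$ represents $K$ with error $O(\sqrt\theta)$.

The new site $0$ has dimension at most $Dd^b$, and the new first term is

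$$k_0'=\Pi(k_0+\cdots+k_{\ell+b})\Pi-\ln W .$$

Of its constituents, only $k_{\ell+b}$ overlaps the next term $k_{\ell+b+1}$, so the commutator bound is preserved. Inequality (13), with $A$ in place of $\mathcal S$, gives $\eta\le W\le2N$. Each step therefore increases $\sum_j\|k_j\|$ by at most $8\ln N\le8\nu^6$. There are at most $\nu$ steps, so the bound $\Lambda$ is preserved as well. The total error is $O(\nu\sqrt\theta)=O(\nu^{-3/2})$.

Every matrix used has dimension $\nu^{O(g^6)}$. The semidefinite program is bounded and strictly feasible, and is solved in polynomial time by the ellipsoid method [14]. Rounding errors of size $\nu^{-O(g^6)}$ are harmless, since they can be absorbed into the estimates above. In particular, $\Pi$ enters only through (9), so no eigenvalue gap is needed to compute it.

Finally, purify the Gibbs state of the last chain and undo the steps in reverse order. Each embeds site $0$ isometrically into the previous site $0$, the next $\ell+b$ sites, and an ancilla. This staircase of isometries is an MPS of bond dimension $\nu^{O(g^6)}$, and it purifies the output. ∎

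*Proof of Theorem 1.*—We may assume $\varphi(0)=0$. From now on, "poly" means a polynomial in $n\beta/\delta$, and $\theta$ is a small constant times $\delta^2/n^2$.

Let $t_*=\operatorname{poly}$, to be fixed last. By (1), there is an even $l=O(\ln t_*)$ such that

$$\sum_{|j-k|\ge l/2}\int_0^{t_*}\|[H_k(t),H_j]\|\,dt\le1/t_*.\tag{14}$$

This is the only use of (1). If $n\le l$, we diagonalize $H$ directly. Otherwise, divide the chain into $m$ blocks of $l$ spins, the last possibly shorter. For $1\le j<m$, let $I_j$ contain the bonds $k\in(jl-l/2,jl+l/2]$, with $I_1$ and $I_{m-1}$ extended to the ends of the chain. Let $H^{[j]}$ be the sum of the terms inside blocks $j,j+1$. Define

$$h_j=\frac1{nt_*}\int_0^{t_*}\sum_{k\in I_j}e^{iH^{[j]}t}H_ke^{-iH^{[j]}t}\,dt,\qquad h=\sum_jh_j .$$

Then $h_j$ acts on blocks $j,j+1$, and $\sum_j\|h_j\|\le1$.

By Duhamel's formula, replacing $H^{[j]}$ by $H$ changes the evolved $H_k$ by at most $\int_0^{t_*}\|[H_k(t),H_\partial]\|\,dt$, where $H_\partial$ consists of the bonds leaving the two blocks. These bonds are at distance at least $l/2$ from $k$. By (14), $\sum_{i\le j}h_i$ is within $1/t_*$ of the exact time average of $\frac1n\sum_{k\in I_1\cup\cdots\cup I_j}H_k$. The commutator of this average with $H$ is the average of a time derivative, and has norm at most $2/t_*$. For $j=m-1$ the average equals $H/n$. Since $[h_j,h_{j+1}]=[\sum_{i\le j}h_i,h]$, we obtain

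$$\|h-H/n\|\le\kappa_0,\qquad\|[h_j,h_{j+1}]\|\le\kappa_0,\qquad\kappa_0:=6/t_*.\tag{15}$$

For a $2\pi$-periodic function $f$, write $|f|_*=\sum_a|a||\hat f_a|$. Expanding in Fourier modes gives, for Hermitian $X,Y$,

$$\|[f(X),O]\|\le|f|_*\|[X,O]\|,\qquad\|f(X)-f(Y)\|\le|f|_*\|X-Y\|.\tag{16}$$

Extend $x\mapsto\varphi(nx)$ from $[-1,1]$ to a periodic Lipschitz function. Let $f$ be a Fejér mean that approximates it uniformly to error $\theta$. Its degree, $|f|_*$, and $\|f\|_\infty$ are all poly. By (15), (16), and Lemma 1, $K_0=f(h)$ represents $\varphi(H)$ with error $O(\sqrt\theta)$ once $t_*$ is large enough.

We next add the counters. Let $\lambda=\operatorname{poly}$ be even, and let $M=\lambda+1$. For each $j$, adjoin a register with a diagonal observable $x_j$ taking the $M$ values $2\pi a/M$ modulo $2\pi$. Define

$$v(u)=-\ln\frac{2+\cos u}3\ge\frac{|e^{iu}-1|^2}6,\qquad\mathcal N=\sum_{a=0}^{M-1}e^{-\lambda v(u-2\pi a/M)},\qquad k_j=\lambda v(h_j-x_j)+\ln\mathcal N .$$

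The function $e^{-\lambda v}$ is a trigonometric polynomial of degree less than $M$. Hence $\mathcal N$ is independent of $u$, and $1\le\mathcal N\le M$. In particular, tracing $e^{-k_j}$ over register $j$ gives exactly the identity.

Let $K_j=K_{j-1}+k_j$. Apply Lemma 2 to $K_{j-1}$, with register $j$ as the ancilla, $\Pi=1$, and $F=W=e^{-k_j}$. The first two conditions in (5) hold exactly. For fixed $x_j$, the operator $F^{1/2}$ is a trigonometric polynomial in $h_j$ of degree $\lambda/2$, bounded by $1$. Moreover, $|v|_*=O(1)$ because $v$ is analytic. By (16), the left side of the third condition is at most

$$M\|[K_{j-1},F^{1/2}]\|\le M\lambda^2\|[K_{j-1},h_j]\|\le M\lambda^2(2|f|_*+\lambda|v|_*)\kappa_0 ,$$

which is at most $\theta$ for large enough $t_*$. Thus $K_{m-1}=f(h)+\sum_jk_j$ represents $K_0$ with error $O(n\sqrt\theta)\le1$.

Now put $x=\sum_jx_j$ and $K^\sharp=f(x)+\sum_jk_j$. Let $\sigma$ be the Gibbs state of either $K_{m-1}$ or $K^\sharp$. Both Hamiltonians have $\ln Z\ge-1-3\|f\|_\infty$, and $S(\sigma)\le n\ln(qM)$. By (4),

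$$\lambda\sum_j\operatorname{tr}\sigma\,v(h_j-x_j)\le\Gamma:=n\ln(qM)+4\|f\|_\infty+1 .$$

By (15), $e^{i(h-x)}$ is within $n\kappa_0$ of $\prod_je^{i(h_j-x_j)}$. Telescoping the product and using the Cauchy–Schwarz inequality gives, in Hilbert–Schmidt norm,

$$\|(e^{i(h-x)}-1)\sigma^{1/2}\|_2\le n\kappa_0+\sqrt{6n\Gamma/\lambda}.$$

Since $h$ and $x$ commute, $|f(h)-f(x)|\le|f|_*|e^{i(h-x)}-1|$. As $\Gamma$ grows only logarithmically with $\lambda$, we can choose $\lambda$, and then $t_*$, so that $|\operatorname{tr}\sigma(f(h)-f(x))|\le\theta$. Lemma 1 applies. Altogether, $K^\sharp$ represents $\varphi(H)$ with error $\delta/2$, and the channel simply discards the registers.

Change variables to $y_j=x_1+\cdots+x_j$ modulo $2\pi$, with $y_0=0$, and attach $y_j$ to block $j+1$. Then $k_j$ acts only on blocks $j,j+1$, because $x_j=y_j-y_{j-1}$. The term $f(x)=f(y_{m-1})$ acts on the last block and commutes with every $k_j$, so we absorb it into $k_{m-1}$. Thus $K^\sharp$ is a nearest-neighbor chain with local dimension at most $q^lM$. By (16), its adjacent commutators are at most $\lambda^2|v|_*^2\kappa_0$.

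Choose $\nu=\operatorname{poly}$ larger than $M$, $2/\delta$, $101+n\ln q$, the constant in Theorem 2, and $n(\lambda\ln3+\ln M)+\|f\|_\infty$. The last quantity bounds $\sum_j\|k_j\|$. None of $f,\lambda,\nu$ depends on $l$ or $t_*$. Finally, choose $t_*=\operatorname{poly}$ to meet the requirements above and to make the commutators at most $\nu^{-100}$. Theorem 2 applies with $g=100+\lceil l\ln q/\ln\nu\rceil$, and the total running time is

$$t_*^{\,O((1+l/\ln t_*)^6)}.\tag{17}$$

This is polynomial because $l=O(\ln t_*)$. ∎

*Applications.*—Since the output is an MPO of polynomial bond dimension, expectation values of product operators can be computed efficiently. Suppose (1) also holds with a local observable $O$ in place of $H_k$. Then $O(t)$ is approximated on logarithmically many spins for $t=\operatorname{poly}n$, and autocorrelation functions in $Q/\operatorname{tr}Q$ can be computed to inverse polynomial accuracy. The calculation proposed in [16] for detecting energy-tuned transitions therefore has a polynomial-time guarantee at every energy, for chains that satisfy the light-cone bound.

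We can also count levels. Let $I\subseteq[-n,n]$ be an interval, $I_\epsilon$ its $\epsilon$-neighborhood, and $\#I$ the number of eigenvalues in $I$, with multiplicity. Take $\varphi(x)=\beta\operatorname{dist}(x,I)$ with $\beta=\ln(q^n/\delta)/\epsilon$. Then

$$\#I\le Z(\varphi(H))\le\#I_\epsilon+\delta .$$

Thus $\#I$ is obtained to relative accuracy, up to a blurring of the edges by $\epsilon$, however small $\#I/q^n$ is. If $\#I\ge1$, the target state is exactly uniform on $I$ and has weight at most $\delta$ outside $I_\epsilon$.

For $\varphi(x)=\beta x$, the free energy $-\beta^{-1}\ln Z$ lies within $\beta^{-1}n\ln q$ of the ground-state energy. The latter is therefore computable to error $\epsilon$ in time $\operatorname{poly}(n/\epsilon)$.

Pure states are accessible too. Given $E\in[-n,n]$, take $\varphi(x)=2n(\ln q)(x-E)^2/\epsilon^2$ and $\delta=\epsilon^2/8n^2$. By (4) and Theorem 1,

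$$\operatorname{tr}\tilde\rho(H-E)^2\le\operatorname{dist}(E,\operatorname{spec}H)^2+\epsilon^2 .$$

Fix the ancillas of the purification one at a time, always choosing an outcome that does not increase the conditional expectation of $(H-E)^2$. In time $\operatorname{poly}(n/\epsilon)$, this yields a normalized MPS with

$$\|(H-E)|\psi\rangle\|\le\operatorname{dist}(E,\operatorname{spec}H)+\epsilon .$$

Every energy in the spectrum, including the ground-state energy, thus has an efficiently computable approximate eigenstate of inverse polynomial width.

The bound (17) holds for any block length that satisfies (14), so it also covers weaker forms of localization.

- If (1) holds only on average over disorder, as for the random XY chain [15], Markov's inequality gives (14) with probability at least $1-\delta$ for some $l=O(\ln t_*)$. The time remains polynomial.
- If the light cone is polylogarithmic, with exponential tails, the time is quasi-polynomial.
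- If the averaged commutator decays faster than every power of the distance from a logarithmic cone, as obtained from local integrals of motion in [9, Theorem I.6], then $l$ can be any fixed positive power of $t_*$. The time is $\exp O((n\beta/\delta)^a)$ for every fixed $a>0$, with probability at least $1-\delta$.

The dependence on $1/\epsilon$ cannot be made polylogarithmic unless $\mathrm P=\mathrm{NP}$. The Hamiltonian $H\propto\sum_ia_i|1\rangle\langle1|_i$ with integers $a_i$ satisfies (1), and deciding whether a given number is one of its eigenvalues is the subset-sum problem. Nor can (1) be dropped altogether unless $\mathrm P=\mathrm{QMA}$ [3].

*Higher spatial dimensions.*—Reference [16] constructs a tensor network for $Q$ in higher dimensions and leaves open whether its physical properties can be computed efficiently. Theorem 1 has no such extension unless $\mathrm P=\mathrm{NP}$. The ground-state energy of an Ising spin glass on a two-layer square grid, with couplings $0,\pm1$, is NP-hard to compute [7]. Merging the layers gives a two-dimensional Hamiltonian with integer spectrum and commuting terms, for which the analog of (1) holds trivially. An efficient algorithm in higher dimensions must therefore restrict the energy range or assume more than a light cone. We do not determine which restrictions suffice.

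---

[1] D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).

[2] D. Aharonov, I. Arad, and S. Irani, Phys. Rev. A **82**, 012315 (2010).

[3] D. Aharonov, D. Gottesman, S. Irani, and J. Kempe, Commun. Math. Phys. **287**, 41 (2009).

[4] I. Arad, Quantum Inf. Comput. **11**, 1019 (2011).

[5] I. Arad, A. Kitaev, Z. Landau, and U. Vazirani, arXiv:1301.1162.

[6] I. Arad, Z. Landau, U. Vazirani, and T. Vidick, Commun. Math. Phys. **356**, 65 (2017).

[7] F. Barahona, J. Phys. A **15**, 3241 (1982).

[8] R. Bhatia, *Matrix Analysis* (Springer, 1997), Chap. X.

[9] D. S. Borgnia, M. Faust, A. V. Gorshkov, J. K. Jiang, W. Liu, J. E. Moore, P. Sala, L. Shou, and M. Sonner, arXiv:2612.43760.

[10] A. Chandran, I. H. Kim, G. Vidal, and D. A. Abanin, Phys. Rev. B **91**, 085425 (2015).

[11] A. Ehrenberg, A. Deshpande, C. L. Baldwin, D. A. Abanin, and A. V. Gorshkov, arXiv:2205.12967.

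[12] I. Faisal, A. Natarajan, and A. Poremba, arXiv:2605.26096.

[13] M. Friesdorf, A. H. Werner, W. Brown, V. B. Scholz, and J. Eisert, Phys. Rev. Lett. **114**, 170505 (2015).

[14] M. Grötschel, L. Lovász, and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization* (Springer, 1988).

[15] E. Hamza, R. Sims, and G. Stolz, Commun. Math. Phys. **315**, 215 (2012).

[16] Y. Huang, arXiv:1508.04756.

[17] J. Kiefer and J. Wolfowitz, Can. J. Math. **12**, 363 (1960).

[18] I. H. Kim, A. Chandran, and D. A. Abanin, arXiv:1412.3073.

[19] L. Kim and L. P. García-Pintos, arXiv:2612.29316.

[20] T. Kuwahara, Á. M. Alhambra, and A. Anshu, Phys. Rev. X **11**, 011047 (2021).

[21] Z. Landau, U. Vazirani, and T. Vidick, Nat. Phys. **11**, 566 (2015).

[22] T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006).

[23] D. Petz, Commun. Math. Phys. **105**, 123 (1986).

[24] K. S. Rai, J. I. Cirac, and Á. M. Alhambra, arXiv:2307.05200.

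[25] J. Watrous, *The Theory of Quantum Information* (Cambridge University Press, 2018).

[26] S. R. White, Phys. Rev. Lett. **69**, 2863 (1992).

[27] K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975).
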